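\documentclass{amsart}
\usepackage{amssymb,hyperref}

\title{Unique factorization in orbit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\overline{V}}
\newcommand{\qsym}{\mathit{QSym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
Cameron asked in 1997 whether the orbit algebras of the dense local order and of its $q$-colored relatives are polynomial rings. We show that none of them is, although all of them have unique factorization. The latter fact is a case of a general theorem: the orbit algebra of any permutation group without finite orbits is a Krull domain, and it is a unique factorization domain if the group has no non-trivial continuous character. This strengthens Pouzet's theorem that the algebra is a domain. It also lets us extend to all such groups an irreducibility argument of Aval, Djenabou and McNamara for quasisymmetric functions.
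\end{abstract}

\keywords{orbit algebra, oligomorphic group, unique factorization, quasisymmetric function, local order}

\maketitle

\section{Introduction}

To study the orbits of a permutation group $G$ on the finite subsets of an infinite set $\Omega$, Cameron \cite{Cam81} introduced the \emph{orbit algebra} $A^G$. Its component of degree $n$ consists of the $G$-invariant functions from the $n$-subsets of $\Omega$ to a field $k$ of characteristic $0$, and its product is
\begin{equation}\label{equ:product}
(fg)(X)=\sum_{Y\subseteq X} f(Y)\,g(X\setminus Y).
\end{equation}
When $G$ is \emph{oligomorphic}, meaning that it has finitely many orbits on $\Omega^n$ for every $n$, the dimension of this component is the number of orbits on $n$-subsets. Shuffle algebras, invariant rings of finite permutation groups, and the ring $\qsym$ of quasisymmetric functions are all orbit algebras. A finite orbit on $\Omega$ produces nilpotent elements, and Cameron conjectured that $A^G$ is a domain otherwise. After partial results in \cite{Cam98,Gil04}, this was proved by Pouzet \cite{Pou08}.

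Finer structure has been found in particular families. The algebra is a polynomial ring when the orbits have a good notion of connected component \cite{Cam97}, and for certain wreath products \cite{Gil04}. When the number of orbits grows polynomially, it is finitely generated and Cohen--Macaulay \cite{FaTh20}. Cameron singled out the following groups, to which these results do not apply.

Fix $q\geq2$, and let $\Omega$ be a countable dense subset of the circle $\R/q\Z$ in which no two points differ by an integer. Let $G_q$ consist of the permutations of $\Omega$ induced by orientation-preserving homeomorphisms of the circle that commute with $x\mapsto x+1$. Thus $G_2$ is the automorphism group of the \emph{dense local order}, the tournament in which each point beats the half circle ahead of it. On the remaining points, the stabilizer of a point in $G_q$ has a shuffle algebra as its orbit algebra, and this is a polynomial ring \cite{Rad79}.

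\begin{question}[\cite{Cam97}]\label{que:cameron}
Is the orbit algebra of $G_q$ a polynomial ring?
\end{question}

For $q=2$, Cameron computed how many generators would be needed in each small degree, and the counts reveal no obstruction. To our knowledge the question has remained open. We answer it for every $q$.

\begin{theorem}\label{thm:local}
For every $q\geq2$, the orbit algebra of $G_q$ is a unique factorization domain but is not a polynomial ring.
\end{theorem}

The first assertion is an instance of our main result, which applies to every group covered by Pouzet's theorem. Let $\widehat G$ be the group of \emph{continuous characters} of $G$, that is, of homomorphisms $G\to k^\times$ that are trivial on the pointwise stabilizer of some finite set.

\begin{theorem}\label{thm:main}
Let $G$ be a permutation group with no finite orbits.
\begin{enumerate}
\item[(a)] $A^G$ is a Krull domain. In particular, it is integrally closed.
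\item[(b)] If $\widehat G$ is trivial, then $A^G$ is a unique factorization domain.
\item[(c)] If $G$ is oligomorphic, then the divisor class group of $A^G$ embeds in $\widehat G$.
\end{enumerate}
\end{theorem}

In other words, characters are the only obstruction to unique factorization, just as for invariants of finite groups. Parts (a) and (b) need no finiteness hypothesis on $G$ or $\Omega$.

The case of $\qsym$ plays a role in the work of Aval, Djenabou and McNamara \cite{ADM23} on distinguishing rooted trees, which builds on \cite{HaTs17}. They inspect a well-chosen term of a quasisymmetric function to see that it cannot be a product, and then exploit unique factorization in $\qsym$. For an arbitrary orbit algebra, we need a ring in which to factor. Section~\ref{sec:prelims} defines one by discarding whatever depends on finitely many points of $\Omega$, and Section~\ref{sec:germs} shows that it has unique factorization. In Section~\ref{sec:group} we lift factorizations back to $A^G$, proving Theorem~\ref{thm:main} and a general form of the irreducibility test of \cite{ADM23}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and Section~\ref{sec:open} lists what we could not decide.

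\section{Preliminaries}\label{sec:prelims}

\subsection{Graded algebras}

Our graded $k$-algebras $R=\bigoplus_{n\geq0}R_n$ are commutative with $R_0=k$, and $R_+=\bigoplus_{n>0}R_n$. The degree of a nonzero element is that of its top component. In a graded domain degrees add, so the units are the nonzero scalars.

We call $R$ a \emph{polynomial ring} if it is generated by a possibly infinite set of algebraically independent homogeneous elements. Homogeneous elements that map to a basis of $R_+/R_+^2$ always generate $R$, and they are algebraically independent if $R$ is a polynomial ring. So in a polynomial ring, any homogeneous elements that are linearly independent modulo $R_+^2$ may be taken as some of the variables.

For a finite set $C$, we write $R\langle C\rangle=R[y_c:c\in C]/(y_c^2:c\in C)$ with $\deg y_c=1$, and $y^D=\prod_{c\in D}y_c$ for $D\subseteq C$. As usual, $[m]=\{1,\ldots,m\}$.

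\subsection{The set algebra and its germs}

The \emph{set algebra} $V=V_k(\Omega)$ consists of the $k$-valued functions on finite subsets of $\Omega$ that vanish on all sufficiently large sets. It has the product \eqref{equ:product} and is graded by cardinality. The \emph{support} of $f$ is the collection of sets on which $f$ is nonzero. For $W\subseteq\Omega$, restriction to subsets of $W$ is a homomorphism $V(\Omega)\to V(W)$. An identity holds \emph{off $T$} if it holds in $V(\Omega\setminus T)$.

\begin{definition}
Let $N$ be the homogeneous ideal of those $f\in V$ that vanish off some finite set. The \emph{ring of germs} is $\V=V/N$, and the \emph{germ} $\bar f$ of $f$ is its image in $\V$.
\end{definition}

Deleting finitely many points from $\Omega$ does not change $\V$. By a greedy choice, a homogeneous $f$ of positive degree has nonzero germ if and only if its support contains infinitely many pairwise disjoint sets.

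\subsection{Semi-invariants}

From now on, $G$ is a permutation group on $\Omega$ with no finite orbits. The sets $\gamma X$ with $\gamma\in G$ are the \emph{translates} of $X$. We use Neumann's separation lemma.

\begin{lemma}[\cite{Neu76}]\label{lem:neumann}
For any finite $X,T\subseteq\Omega$, some translate of $X$ is disjoint from $T$.
\end{lemma}

The group acts on $V$, and hence on $\V$, by $(\gamma f)(X)=f(\gamma^{-1}X)$, and $A^G$ is the ring of invariants in $V$. Given a homomorphism $\chi:G\to k^\times$, we call $f\in V$ a \emph{semi-invariant of weight $\chi$} if $\gamma f=\chi(\gamma)f$ for all $\gamma\in G$.

\begin{lemma}\label{lem:semi}
A nonzero semi-invariant has nonzero germ, and its weight lies in $\widehat G$. If $G$ is oligomorphic, every element of $\widehat G$ has finite order.
\end{lemma}

\begin{proof}
The support is closed under translation, so Lemma~\ref{lem:neumann} shows that the germ is nonzero. The weight is trivial on the pointwise stabilizer of any set in the support. In an oligomorphic group, the pointwise stabilizer of a finite set has finitely many double cosets, and a character that is trivial on this stabilizer is constant on each of them.
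\end{proof}

In particular, $A^G$ embeds in $\V$. Also, two semi-invariants with the same nonzero germ have the same weight, and are therefore equal.

\begin{example}\label{exa:qsym}
Let $G=\Sym(\N)\wr\Aut(\Q,<)$ act on $\Q\times\N$, and let $x_i\in V_1$ be the indicator of the block $\{i\}\times\N$. The orbit of a finite set is determined by the composition $\alpha$ that lists, from left to right, the sizes of its non-empty intersections with the blocks. The indicator of this orbit is $M_\alpha/(\alpha_1!\,\alpha_2!\cdots)$, where $M_\alpha=\sum_{i_1<i_2<\cdots}x_{i_1}^{\alpha_1}x_{i_2}^{\alpha_2}\cdots$ is the monomial quasisymmetric function. Hence $A^G$ is $\qsym$ with coefficients in $k$.
\end{example}

\section{Factoring germs}\label{sec:germs}

No group appears in this section. Pouzet's work \cite{Pou08} implies that $\V$ is a domain. We prove more, without using his result.

\begin{theorem}\label{thm:germs}
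The ring of germs $\V$ is a unique factorization domain.
\end{theorem}

Most of the work goes into the following stronger statement for large fields, which covers $\mathbb{C}$ when $\Omega$ is countable.

\begin{proposition}\label{prop:poly}
If $K$ is an algebraically closed field of characteristic $0$ with $|K|\geq2^{|\Omega|}$, then $\V_K$ is a polynomial ring over $K$.
\end{proposition}

\subsection{Shifts}

Erman, Sam and Snowden \cite[\S2]{ESS19} showed that a graded algebra with enough derivations is a polynomial ring. We adapt their argument to maps that are neither derivations nor defined everywhere.

\begin{definition}
Let $R$ be a graded $K$-algebra and $R'$ a graded subring, not necessarily containing $K$. A \emph{shift} of $R'$ is a degree-preserving ring homomorphism $\delta:R'\to R\langle C\rangle$, for some finite set $C$, such that the coefficient of $y^\emptyset$ in $\delta(r)$ is $r$ for all $r\in R'$.
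\end{definition}

Since it preserves degrees, a shift fixes the scalars in $R'$.

\begin{lemma}\label{lem:criterion}
Let $R$ be a graded algebra over a field $K$ of characteristic $0$. Suppose that for every subring $R'$ generated by finitely many homogeneous elements, no nonzero homogeneous element of $R'$ of positive degree is fixed by all shifts of $R'$. Then $R$ is a polynomial ring.
\end{lemma}

\begin{proof}
Choose homogeneous elements mapping to a basis of $R_+/R_+^2$. Let $P$ be the graded polynomial ring with one variable for each of them, and let $\varphi:P\to R$ be the resulting surjection. Suppose that $\Phi\neq0$ is a homogeneous element of $\ker\varphi$ of least degree. Let $P'$ be the subring generated by the variables and coefficients that occur in $\Phi$, and put $R'=\varphi(P')$.

Let $d$ be the largest degree of a variable in $\Phi$, let $u_1,\ldots,u_s$ be the variables of degree $d$ in $\Phi$, and let $P_{<d}$ be the subalgebra of $P$ generated by all variables of degree less than $d$. Write
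\[
\Phi=\sum_\alpha c_\alpha u^\alpha,\qquad c_\alpha\in P'\cap P_{<d},
\]
and let $n\geq1$ be the largest value of $|\alpha|=\alpha_1+\cdots+\alpha_s$ for which $c_\alpha\neq0$.

Let $\delta:R'\to R\langle C\rangle$ be any shift. For each variable $t$ in $\Phi$, the element $\delta\varphi(t)-\varphi(t)$ is a combination of the $y^D$ with $D\neq\emptyset$, whose coefficients are homogeneous of degree less than $d$. Lifting the nonzero coefficients to homogeneous elements of $P$ gives an element $\eta_t\in P_{<d}\langle C\rangle$. The substitution $t\mapsto t+\eta_t$ defines a shift $\tilde\delta:P'\to P\langle C\rangle$ with $\varphi\tilde\delta=\delta\varphi$. Every coefficient of $\tilde\delta\Phi-\Phi$ lies in $\ker\varphi$ and has smaller degree than $\Phi$, so it is zero. Thus
\begin{equation}\label{equ:fixed}
\sum_\alpha\tilde\delta(c_\alpha)\prod_{i}(u_i+\eta_{u_i})^{\alpha_i}=\sum_\alpha c_\alpha u^\alpha,
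\end{equation}
and neither the $\tilde\delta(c_\alpha)$ nor the $\eta_{u_i}$ involve $u_1,\ldots,u_s$.

For $|\alpha|=n$, the coefficient of $u^\alpha$ in \eqref{equ:fixed} gives $\tilde\delta(c_\alpha)=c_\alpha$, so $\varphi(c_\alpha)$ is fixed by every shift. If $c_\alpha\neq0$, then $\varphi(c_\alpha)\neq0$ by the choice of $\Phi$. The hypothesis therefore shows that all these $c_\alpha$ are scalars.

Let $\epsilon_i$ be the $i$th unit vector, and choose $\beta$ with $|\beta|=n-1$ such that some $c_{\beta+\epsilon_i}$ is nonzero. The coefficient of $u^\beta$ in \eqref{equ:fixed} says that $\tilde\delta$ fixes
\[
\Psi=c_\beta+\sum_i(\beta_i+1)\,c_{\beta+\epsilon_i}\,u_i .
\]
Since $\Psi$ is homogeneous of degree $d$ and does not depend on $\delta$, the hypothesis gives $\varphi(\Psi)=0$. But $c_\beta\in P_+^2$, as it has degree $d$ and lies in $P_{<d}$. We have found a non-trivial linear relation among the $\varphi(u_i)$ modulo $R_+^2$, a contradiction.
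\end{proof}

We obtain shifts by adjoining to the argument of a function a finite set that escapes to infinity.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $R'\subseteq\V_K$ be generated by the germs of finitely many homogeneous functions. Their values generate a subfield $k_0$ with $|k_0|\leq|\Omega|$, and $R'\subseteq\V_{k_0}$. Let $\bar f\in R'$ be nonzero, where $f\in V_{k_0}$ is homogeneous of degree $m>0$. By Lemma~\ref{lem:criterion}, it is enough to find a shift of $\V_{k_0}$ that moves $\bar f$.

Let $k_1$ be the ultrapower of $k_0$ by a non-principal ultrafilter on $\N$. It has at most $|\Omega|^{\aleph_0}\leq|K|$ elements, while $K$ is algebraically closed and has transcendence degree $|K|$ over $k_0$. So we may assume that $k_0\subseteq k_1\subseteq K$.

Choose pairwise disjoint sets $F_i$ ($i\in\N$) in the support of $f$, and number the points of each from $1$ to $m$. For $D\subseteq[m]$, let $F_i(D)\subseteq F_i$ consist of the points whose numbers are in $D$. For $g\in V_{k_0}$, define
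\[
(\delta_Dg)(X)=\big[\,g(X\cup F_i(D))\,\big]_{i\in\N}\in k_1,
\qquad
\delta g=\sum_{D\subseteq[m]}(\delta_Dg)\,y^D .
\]
Each finite $X$ is disjoint from all but finitely many $F_i$. It follows that $\delta_D$ lowers degrees by $|D|$ and, by \eqref{equ:product}, that
\[
\delta_D(gh)=\sum_{E\subseteq D}(\delta_Eg)(\delta_{D\setminus E}h).
\]
So $\delta$ is a degree-preserving ring homomorphism, and $\delta_\emptyset g=g$. If $g$ vanishes off a finite set $T$, then so does $\delta_Dg$, because all but finitely many $F_i$ avoid $T$. Hence $\delta$ induces a shift of $\V_{k_0}$. It moves $\bar f$, since $\delta_{[m]}f$ is the nonzero scalar $[f(F_i)]_{i\in\N}$.
\end{proof}

\subsection{Rigidity}

A factorization of a germ says nothing about finitely many exceptional points. The next lemma shows that there is nevertheless no freedom at those points.

\begin{lemma}\label{lem:rigid}
Suppose that $k$ is a field for which $\V$ is a unique factorization domain.
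\begin{enumerate}
\item[(a)] If $fh=0$ in $V$ and $\bar f\neq0$, then $h=0$.
\item[(b)] Let $a^mb=a_1^mb_1$ in $V$, with $m\geq1$. Assume that $\bar a=\bar a_1$ and $\bar b=\bar b_1$ are nonzero and coprime, and that $a$ and $a_1$ have the same degree as $\bar a$. Then $a=a_1$ and $b=b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $D\subseteq\Omega$, let $\partial_Dg\in\V$ be the germ of the function $X\mapsto g(X\cup D)$ on subsets of $\Omega\setminus D$. If $D$ is in the support of $g$, then $\partial_Dg$ has nonzero constant term. For finite $C\subseteq\Omega$, equation \eqref{equ:product} shows that
\[
\Delta_C:V\to\V\langle C\rangle,\qquad \Delta_C\,g=\sum_{D\subseteq C}(\partial_Dg)\,y^D
\]
is a ring homomorphism.

For (a), suppose $h\neq0$ and take $C$ minimal under inclusion with $\partial_Ch\neq0$. Then $\Delta_Ch=(\partial_Ch)y^C$, so $\Delta_C(fh)=\bar f\,(\partial_Ch)\,y^C\neq0$.

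For (b), suppose that the conclusion fails. Take $C$ minimal such that $\xi=\partial_C(a_1-a)$ and $\eta=\partial_C(b_1-b)$ are not both zero. The equality of germs gives $C\neq\emptyset$. We have $\Delta_Ca_1=\Delta_Ca+\xi y^C$ and $\Delta_Cb_1=\Delta_Cb+\eta y^C$, and each $y_c$ annihilates $y^C$. Applying $\Delta_C$ to $a_1^mb_1-a^mb=0$ therefore yields
\[
m\,\bar a^{m-1}\,\bar b\,\xi+\bar a^m\eta=0 .
\]
Hence $\bar a$ divides $\bar b\xi$, and so divides $\xi$. Since $C\neq\emptyset$, a nonzero $\xi$ would have smaller degree than $\bar a$. Thus $\xi=0$ and then $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:germs}]
Choose $K\supseteq k$ as in Proposition~\ref{prop:poly}, so that $\V_k$ is a subring of the unique factorization domain $\V_K$. The group $\Gamma=\Aut(K/k)$ has fixed field $k$, and it acts on $V_K$ and $\V_K$ through the values of functions. If one element of $\V_k$ divides another in $\V_K$, then it does so in $\V_k$: apply a $k$-linear projection $K\to k$ to the values of the quotient.

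Let $f\in V_k$ have a non-constant germ. Up to scalars, $\Gamma$ permutes the prime factors of $\bar f$ in $\V_K$. Let $\bar a$ be the product of the primes in one orbit, so that $\bar f=\bar a^m\bar b$ with $\bar a$ and $\bar b$ coprime. Choose representatives with $\deg a=\deg\bar a$, and a finite set $T$ off which $f=a^mb$. After rescaling, we may assume that $a(X)=1$ for some $X$ disjoint from $T$.

For $\sigma\in\Gamma$ we have $\sigma\bar a=c\bar a$ for some $c\in K^\times$, and $f=(c^{-1}\sigma a)^m(c^m\sigma b)$ off $T$. Lemma~\ref{lem:rigid}(b), applied over $K$ on $\Omega\setminus T$, gives $\sigma a=ca$ off $T$. Evaluating at $X$ gives $c=1$. So $a$ takes values in $k$ off $T$, and $\bar a\in\V_k$.

If $\bar a$ divides a product of two elements of $\V_k$, then one of its prime factors divides one of them. By $\Gamma$-invariance, all its prime factors divide that element, and hence so does $\bar a$. Thus $\bar a$ is prime in $\V_k$. Doing this for every orbit writes $\bar f$ as a scalar times a product of primes of $\V_k$.
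\end{proof}

\section{Adding the group}\label{sec:group}

We now return to our group $G$ with no finite orbits. By Theorem~\ref{thm:germs}, Lemma~\ref{lem:rigid} holds over $k$ on every infinite set.

\begin{definition}
A semi-invariant $\pi$ is \emph{elementary} if $\bar\pi$ is a non-empty product of pairwise non-associate primes of $\V$ that $G$ permutes transitively, up to scalars.
\end{definition}

Theorem~\ref{thm:main} will follow from a complete description of how semi-invariants factor.

\begin{proposition}\label{prop:factor}
Let $f$ and $g$ be nonzero semi-invariants.
\begin{enumerate}
\item[(a)] If $\bar f$ divides $\bar g$, then $g=fh$ for a semi-invariant $h$.
\item[(b)] Up to a scalar, $f$ is a product of elementary semi-invariants, and these are unique up to order and scalars.
\item[(c)] An elementary semi-invariant that lies in $A^G$ is a prime element of $A^G$.
\end{enumerate}
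\end{proposition}

\subsection{Lifting factorizations}

We first show that the exceptional points can be filled in.

\begin{lemma}\label{lem:glue}
Let $h\in V$, let $T$ be finite, and let $\chi:G\to k^\times$ be a homomorphism. If $\gamma h=\chi(\gamma)h$ off $T\cup\gamma T$ for every $\gamma\in G$, then $h$ agrees off $T$ with a semi-invariant of weight $\chi$.
\end{lemma}

\begin{proof}
The hypothesis says that $h(\gamma^{-1}Y)=\chi(\gamma)h(Y)$ whenever $Y$ and $\gamma^{-1}Y$ both avoid $T$. Given $X$, use Lemma~\ref{lem:neumann} to choose $\gamma$ such that $\gamma^{-1}X$ avoids $T$, and put
\[
\tilde h(X)=\chi(\gamma)^{-1}h(\gamma^{-1}X).
\]
Another choice $\gamma'$ gives the same value, by the hypothesis applied to $Y=\gamma^{-1}X$ and $\gamma^{-1}\gamma'$. Taking $\gamma=1$ shows that $\tilde h=h$ off $T$. Finally, let $\beta\in G$. If $\gamma$ is a valid choice for $\beta^{-1}X$, then $\beta\gamma$ is one for $X$, and so $\tilde h(\beta^{-1}X)=\chi(\beta)\tilde h(X)$.
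\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $\chi_f$ and $\chi_g$ be the weights of $f$ and $g$.

For (a), suppose that $g=fh$ off a finite set $T$, and put $\chi=\chi_g/\chi_f$. Applying $\gamma$ and comparing, we get $f\cdot(\gamma h-\chi(\gamma)h)=0$ off $T\cup\gamma T$. By Lemma~\ref{lem:rigid}(a) we may cancel $f$, and Lemma~\ref{lem:glue} then gives a semi-invariant $\tilde h$ with germ $\bar h$. The semi-invariants $g$ and $f\tilde h$ have the same germ, so they are equal.

For (b), let $\bar a$ be the product of one $G$-orbit of prime factors of $\bar f$. Then $\gamma\bar a=\chi(\gamma)\bar a$ for a homomorphism $\chi:G\to k^\times$, and $\bar f=\bar a^m\bar b$ with $\bar a$ and $\bar b$ coprime. Choose representatives with $\deg a=\deg\bar a$, and a finite set $T$ off which $f=a^mb$. Off $T\cup\gamma T$ we have
\[
a^mb=f=\big(\chi(\gamma)^{-1}\gamma a\big)^m\big(\chi(\gamma)^m\chi_f(\gamma)^{-1}\gamma b\big),
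\]
so $\gamma a=\chi(\gamma)a$ there by Lemma~\ref{lem:rigid}(b). Lemma~\ref{lem:glue} gives an elementary semi-invariant with germ $\bar a$. Doing this for every orbit produces a product of elementary semi-invariants whose germ is proportional to $\bar f$, and which is therefore proportional to $f$. Uniqueness follows from unique factorization in $\V$, since a semi-invariant is determined by its germ.

For (c), let $\pi\in A^G$ be elementary and suppose that it divides $h_1h_2$, where $h_1,h_2\in A^G$ are nonzero. Some prime factor of $\bar\pi$ divides, say, $\bar h_1$. By invariance they all do, so $\bar\pi$ divides $\bar h_1$. By (a), $h_1$ is $\pi$ times a semi-invariant, whose weight must be trivial.
\end{proof}

We recall the facts on Krull domains that we need; see \cite[Chapter~I]{Fos73}. A domain $A$ is \emph{Krull} if it is the intersection of the rings of a family of discrete valuations on $\Frac A$, only finitely many of which are nonzero on any given nonzero element. Up to equivalence, every such family contains the \emph{essential} valuations, those attached to the height one primes, and these already define $A$. The divisor group is the direct sum of their value groups, and the class group is its quotient by the divisors of elements of $(\Frac A)^\times$. Our argument for (c) follows the classical one for invariants of finite groups \cite[\S3.9]{Ben93}.

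\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A=A^G$, and let $\pi$ range over the elementary semi-invariants up to scalars. For $x\in(\Frac A)^\times$, let $v_\pi(x)$ be the exponent of $\pi$ in $x$. This is the restriction to $\Frac A$ of the valuation attached to any prime factor of $\bar\pi$, and it vanishes for all but finitely many $\pi$. By Proposition~\ref{prop:factor}, $x\in A$ if and only if every $v_\pi(x)\geq0$. This proves (a).

If $\widehat G$ is trivial, then every semi-invariant lies in $A$ by Lemma~\ref{lem:semi}. Parts (b) and (c) of Proposition~\ref{prop:factor} then write each non-constant element of $A$ as a product of primes, proving (b).

Now let $G$ be oligomorphic. By Lemma~\ref{lem:semi}, each $\pi$ has a power $\pi^r\in A$ with $r\geq1$. The element $\pi^{-r}\notin A$ has value zero under every valuation in our family except $v_\pi$. Hence the $v_\pi$ are pairwise inequivalent and are exactly the essential valuations. A divisor is thus a finite formal product $\prod\pi^{n_\pi}$, where $n_\pi$ lies in the value group of $v_\pi$. Taking its weight defines a homomorphism from the divisor group to $\widehat G$.

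Principal divisors have trivial weight. Conversely, suppose that $\prod\pi^{n_\pi}$ has trivial weight. Multiplying it by invariant powers of the $\pi$'s until all exponents are non-negative gives an element of $A$, so the divisor is principal. The kernel is therefore the group of principal divisors, which proves (c).
\end{proof}

\begin{remark}
Over $\Q$, a character of finite order has order at most $2$. So the rational orbit algebra of an oligomorphic group with no finite orbits and no subgroup of index $2$ has unique factorization. Some such hypothesis is needed. The group $\Sym(\N)\wr\langle(12)(34)\rangle$ acts on four infinite blocks, and its orbit algebra is the ring of polynomials in $x_1,\ldots,x_4$ fixed by $(12)(34)$. With $s=x_1-x_2$ and $t=x_3-x_4$, the identity $s^2\cdot t^2=(st)^2$ gives two different factorizations into irreducibles.
\end{remark}

\subsection{Irreducibility}

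In \cite[\S4]{ADM23}, a quasisymmetric function is shown to be irreducible by observing that all its compositions begin with $1$, which cannot happen in a product. We can now give this test for any group, with primality as the conclusion.

\begin{theorem}\label{thm:prime}
Let $B\subseteq W\subseteq\Omega$. Assume that for all finite $T$, every non-empty finite set has a translate that lies in $W\setminus T$ and meets $B$. Let $f\in A^G$ be non-constant, and suppose that $|X\cap B|\leq1$ for every $X\subseteq W$ in the support of $f$. Then $f$ is a prime element of $A^G$.
\end{theorem}

\begin{proof}
The statistic $|X\cap B|$ defines a second grading on the domain $\V(W)$. By the assumption, a nonzero semi-invariant $h$ has a nonzero image in $\V(W)$. Let $d(h)$ be the top degree of this image in the second grading. Then $d$ is additive on products, and the assumption also gives $d(h)\geq1$ when $h$ is non-constant. Since $d(f)\leq1$, the factorization of $f$ in Proposition~\ref{prop:factor}(b) has a single factor. Now apply Proposition~\ref{prop:factor}(c).
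\end{proof}

\begin{example}
In Example~\ref{exa:qsym}, take $W=\Q_{\geq0}\times\N$ and $B=\{0\}\times\N$. The condition on $f$ says that $\alpha_1=1$ for every non-constant $M_\alpha$ in $f$, and we recover the test above over a field. At the other extreme, $B=W=\Omega$ is allowed for every $G$, so all nonzero invariants of degree $1$ are prime. For the constant function on points, this is the property that Cameron conjectured under the name \emph{strongly entire}; see \cite{Cam98,Pou08}.
\end{example}

\section{Local orders}\label{sec:local}

In this section $q\geq2$, $G=G_q$ and $A=A^G$. We prove Theorem~\ref{thm:local}. The decisive step is Proposition~\ref{prop:indec}, which uses a single evaluation to show that certain invariants are not sums of products, even in a larger ring.

\subsection{Words}

Fix $\beta\in\Omega$. Every other point of $\Omega$ is uniquely $\beta+c+u$ with \emph{color} $c\in\Z/q\Z$ and \emph{position} $u\in(0,1)$. Distinct points have distinct positions, and the positions of each color are dense. A finite set $X$ not containing $\beta$ determines a word $w_\beta(X)$, obtained by listing its colors in order of position. Clearly $w_{\gamma\beta}(\gamma X)=w_\beta(X)$ for $\gamma\in G$.

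Conversely, suppose that $w_\beta(X)=w_{\beta'}(X')$. The back-and-forth method gives a bijection $\Omega\setminus\{\beta\}\to\Omega\setminus\{\beta'\}$ that preserves colors and the order of positions and takes $X$ to $X'$. On positions it extends to a homeomorphism $\theta$ of $[0,1]$. Then
\begin{equation}\label{equ:extend}
\beta+c+u\longmapsto\beta'+c+\theta(u)
\end{equation}
is an element of $G$ taking $\beta$ to $\beta'$ and $X$ to $X'$. In particular, $G$ is transitive and oligomorphic.

Let $S$ be the algebra of functions on words over $\Z/q\Z$ that vanish on all sufficiently long words, with product
\[
(fg)(w)=\sum_{I\sqcup J=[n]}f(w_I)\,g(w_J)
\]
for $w$ of length $n$. Here $w_I$ is the subword indexed by $I$. This is the shuffle algebra, a polynomial ring by Radford's theorem \cite{Rad79}. For each color $c$, the formulas
\[
(L_cf)(w)=f(c\,w),\qquad (D_cf)(w)=f(c\,w)-f(w\,c^-)
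\]
define derivations of $S$, where $c^-$ is the letter $c-1$.

\begin{lemma}\label{lem:words}
Reading words from a fixed base point identifies $A$ with the subalgebra $\bigcap_c\ker D_c$ of $S$.
\end{lemma}

\begin{proof}
Every orbit contains a set $X$ that avoids the base point $\beta$. By \eqref{equ:extend}, the words read from $\beta$ on the translates of $X$ are exactly the words $w_{\beta'}(X)$ with $\beta'\notin X$. As $\beta'$ moves forward around the circle, this word changes only when $\beta'$ passes a point congruent modulo $1$ to a point of $X$. It then changes from $c\,w$ to $w\,c^-$. So the orbits correspond to the classes of words under this move, and the two products visibly agree.
\end{proof}

For example, when $q=2$ the words of length $3$ fall into two classes. The class $\{010,101\}$ corresponds to the directed triangle, and the other to the transitive tournament.

\begin{lemma}\label{lem:nochar}
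The group $\widehat G$ is trivial.
\end{lemma}

\begin{proof}
Let $\chi$ be trivial on the pointwise stabilizer of a finite set $X$, and hence on that of every translate of $X$. Let $\gamma$ fix a point $\beta$. We may assume that $\beta\notin X$. Choose $Y$ with $w_\beta(Y)=w_\beta(X)$ whose positions exceed all those of $X\cup\gamma X$. By \eqref{equ:extend}, $Y$ is a translate of $X$, and some $\gamma'\in G$ fixes $Y$ pointwise and agrees with $\gamma$ on $X$. Hence $\chi(\gamma)=\chi(\gamma')=1$.

So $\ker\chi$ contains every point stabilizer. Two points lying in a common arc $(\beta,\beta+1)$ are in the same orbit of the stabilizer of $\beta$, and it follows that $\ker\chi$ is transitive. A transitive subgroup containing a point stabilizer is all of $G$.
\end{proof}

\subsection{Indecomposable invariants}

\begin{proposition}\label{prop:indec}
Suppose that $k$ contains a primitive $q$th root of unity $\zeta$. For every odd $n$, there is an element of $A_n$ that does not lie in $S_+^2$.
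\end{proposition}

\begin{proof}
For $n=1$, take the function $e$ with value $1$ on every letter. Now let $n=r+2$ with $r\geq1$ odd. We regard elements of $S$ as linear functionals on the free associative algebra with generators $t_c$, one for each color. The product of $S$ is dual to the coproduct in which every $t_c$ is primitive. Lie polynomials are primitive, so they are annihilated by $S_+^2$; see \cite[Chapter~1]{Reu93}. It therefore suffices to find an invariant that is nonzero on one Lie polynomial.

Change generators to $z_j=\sum_c\zeta^{jc}t_c$ for $j\in\Z/q\Z$. By Lemma~\ref{lem:words}, a functional $f$ lies in $A$ if and only if
\begin{equation}\label{equ:trace}
f(z_jw)=\zeta^jf(wz_j)
\end{equation}
for all $j$ and all words $w$ in the $z$'s. Define $f$ on these words by
\[
f(z_1z_0^rz_{-1})=1,\qquad f(z_0^az_{-1}z_1z_0^{r-a})=\zeta^{-1}\quad(0\leq a\leq r),
\]
and $f=0$ otherwise. The $n$ displayed words are distinct, even when $q=2$, and they are the rotations of a single word. One checks \eqref{equ:trace} directly on each of them, so $f\in A_n$.

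Consider the Lie polynomial
\[
p=(\operatorname{ad}z_0)^r z_{-1}=\sum_{i=0}^r(-1)^i\binom ri z_0^{r-i}z_{-1}z_0^i .
\]
By \eqref{equ:trace}, $f(z_1p-pz_1)=(1-\zeta^{-1})f(z_1p)$. If $q\geq3$, only $i=0$ contributes and $f(z_1p)=1$. If $q=2$, then $z_1=z_{-1}$ and $i=r$ also contributes, giving $f(z_1p)=1+(-1)^r\zeta^{-1}=2$. In both cases $f$ is nonzero on the Lie polynomial $z_1p-pz_1$.
\end{proof}

\subsection{A relation}

For homogeneous $f,g\in A$ of positive degrees $m$ and $n$, define $\{f,g\}\in S_{m+n}$ by
\[
\{f,g\}(w)=\frac1{2mn}\sum_{I\sqcup J=[m+n]}f(w_I)\,g(w_J)\sum_{i\in I,\;j\in J}\operatorname{sgn}(j-i).
\]
Compare its values at $c\,w$ and $w\,c^-$. The values of $f$ and $g$ are the same in corresponding terms, by invariance. The inner sum is larger at $c\,w$ by $2n$ when the moved letter is indexed by $I$, and smaller by $2m$ when it is indexed by $J$. Hence
\begin{equation}\label{equ:bracket}
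D_c\{f,g\}=\frac{L_cf}{m}\,g-f\,\frac{L_cg}{n}.
\end{equation}

Given homogeneous $g_1,\ldots,g_4\in A_+$, put
\[
v_{ijl}=g_i\{g_j,g_l\}-g_j\{g_i,g_l\}+g_l\{g_i,g_j\}.
\]
By \eqref{equ:bracket}, the six terms of $D_cv_{ijl}$ cancel in pairs, so $v_{ijl}\in A$. Collecting the coefficient of each bracket shows that
\begin{equation}\label{equ:relation}
g_1v_{234}-g_2v_{134}+g_3v_{124}-g_4v_{123}=0 .
\end{equation}
This is modeled on the identity among signed volumes of a path, which are invariant under ordinary rotation of words; see \cite{DPR24} for that setting.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Unique factorization follows from Lemma~\ref{lem:nochar} and Theorem~\ref{thm:main}(b).

Suppose that $A$ is a polynomial ring. Since $G$ is oligomorphic, enlarging $k$ merely extends the scalars of $A$, so we may assume that $\zeta\in k$. Let $g_1=e$, and let $g_2,g_3,g_4$ be invariants of degrees $3,5,7$ given by Proposition~\ref{prop:indec}. Having distinct degrees, these four elements are linearly independent modulo $S_+^2$, and hence also modulo $A_+^2$. They may therefore be taken as variables of $S$, and also as variables of $A$.

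In $A$, equation \eqref{equ:relation} shows that $g_4v_{123}$ lies in the prime ideal $(g_1,g_2,g_3)$, which does not contain $g_4$. Thus
\[
v_{123}=g_1h_1+g_2h_2+g_3h_3
\]
for some homogeneous $h_1,h_2,h_3\in A$. Comparing with the definition of $v_{123}$, we find that $g_3(\{g_1,g_2\}-h_3)$ lies in the prime ideal $(g_1,g_2)$ of $S$, which does not contain $g_3$. Hence
\[
\{e,g_2\}-h_3=e\,b+g_2\,\ell
\]
for some $b\in S_3$ and $\ell\in S_1$.

Apply the derivation $D_c$, which kills $e$, $g_2$ and $h_3$. By \eqref{equ:bracket} and the fact that $L_ce=1$,
\[
g_2-\tfrac13\,e\,L_cg_2=e\,D_cb+g_2\,D_c\ell .
\]
Here $D_c\ell$ is the scalar $\ell(c)-\ell(c-1)$. As $e$ does not divide $g_2$, we conclude that $\ell(c)-\ell(c-1)=1$ for every color $c$. Summing over $c\in\Z/q\Z$ gives $0=q$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Notes on the main theorems}

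Three points are left unresolved by our arguments.

\begin{itemize}
\item The obstruction \eqref{equ:relation} that we used has degree $16$. What is the least degree of a relation in the orbit algebra of the dense local order, and is there a simple description of all the relations?
\item We proved that $\V$ is a polynomial ring only over large algebraically closed fields, and only unique factorization was shown to descend. Is $\V$ a polynomial ring over $\Q$?
\item The proof of Theorem~\ref{thm:main}(c) needs the weights to have finite order. What is the class group of $A^G$ when $G$ is not oligomorphic?
\end{itemize}

\subsection{Age algebras}

Pouzet's theorem \cite{Pou08} holds more generally for the \emph{age algebra} of a relational structure in which every finite substructure has a disjoint copy. This algebra consists of the functions that are constant on isomorphism classes of finite substructures. It still embeds in $\V$, but Lemma~\ref{lem:glue} is no longer available, and Theorem~\ref{thm:main}(a) can fail. For instance, two infinite blocks, one preceding the other, give the ring of quasisymmetric polynomials in two variables. The element $x_1=x_1^2x_2/(x_1x_2)$ of its fraction field is a root of $z^2-M_1z+M_{11}$, yet it is not quasisymmetric.

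\begin{question}
Which age algebras are integrally closed, and which have unique factorization?
\end{question}

\end{document}
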